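\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\barr}{\mathcal B}
\newcommand{\err}{\mathcal E}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{The Complexity of IRLS and Slime Mold Dynamics:\\ Doubly Exponential Time and a Step Size Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classical Iteratively Reweighted Least Squares (IRLS) algorithm for $\ell_1$-minimization can take doubly exponential time. On instances with $n$ variables it stays a factor $n^{\Omega(1)}$ above the optimum for $2^{2^{n^{\Omega(1)}}}$ iterations, from the all-ones point and from a random point. This happens for shortest paths in unweighted planar graphs, and for sparse recovery under the restricted isometry property. We then determine how much damping makes the method efficient. Damped IRLS with step size $h\le 1/2$, which is the discrete dynamics of the slime mold \emph{Physarum polycephalum}, quickly reaches approximation ratio $e^{O(nh)}$ on every real matrix, and it can remain at ratio $e^{\Omega(nh)}$ for $2^{\Omega(n)}$ iterations. Thus the threshold for accuracy $\eps$ is $h=\Theta(\eps/n)$. With such a step, $O(n\log n/\eps^2)$ iterations suffice, whatever the subdeterminants of the matrix.
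\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parag{Basis pursuit and IRLS.}
Given $A\in\R^{m\times n}$ and $b\in\R^m$, the basis pursuit problem is
\begin{equation}\label{eq:bp}
\opt=\min\{\norm{x}_1 : Ax=b\}.
\end{equation}
It is the standard route to sparse recovery, and for incidence matrices it includes the shortest path problem. An old and widely used method for it is IRLS:
\begin{equation}\label{eq:irls}
y^{(k+1)}=\operatorname{argmin}\Big\{\sum_{i=1}^n \frac{x_i^2}{|y_i^{(k)}|} : Ax=b\Big\}.
\end{equation}
The method has no parameters, and each step costs one linear system.

\parag{The slime mold as damped IRLS.}
Straszak and Vishnoi \cite{SV16,SV22} observed that if the weights in \eqref{eq:irls} move only a fraction $h$ of the way to their new values, one obtains the Euler discretization of the Physarum dynamics of \cite{TKN07}. They proved that this damped method finds a $(1+\eps)$-approximation in $O(n^2\alpha^2/\eps^3)$ steps, up to a logarithmic factor depending on the start. Here $\alpha$ is the largest subdeterminant of the integer matrix $A$, and $h$ has order $\eps/(n\alpha)^2$. Since $\alpha$ can be exponential in the input size, this is not a polynomial bound.

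Their work leaves open whether either method is efficient. They conjectured that IRLS converges from almost every start \cite[Conjecture 3.2]{SV16}, and its global rate is asked for in \cite{SV22,KMS21}. On experimental grounds they also suggested that a small absolute constant $h$ should be enough for their iteration bound \cite[Section 5]{SV16}.

\parag{Our results.}
The first result is that IRLS can be far slower than trying all $2^n$ supports.

\begin{theorem}[Informal]\label{thm:inf1}
There is $c>0$ such that, for infinitely many $n$, some instance with $n$ variables satisfies
\[
\norm{y^{(k)}}_1\ge n^c\cdot\opt\qquad\text{for all }1\le k\le 2^{2^{n^c}}.
\]
This holds for IRLS from every start in $[1,\sqrt n]^n$, and with probability $1-o(1)$ from a Gaussian start. The instance can be a sparse recovery problem with restricted isometry constant $o(1)$, or a shortest path problem in an unweighted planar graph.
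\end{theorem}

See Theorems \ref{thm:rip} and \ref{thm:graph}. On the same graphs, where $\alpha=1$, the Physarum dynamics with any constant step needs $e^{n^{\Omega(1)}}$ iterations from the all-ones vector. So the suggestion about constant steps is false. The second result identifies the step sizes that do work.

\begin{theorem}[Informal]\label{thm:inf2}
Consider the Physarum dynamics with step size $h\le 1/2$, and let $\Lambda$ be the logarithmic range of the starting weights, defined in \eqref{eq:Lambda}.
\begin{enumerate}
\item On every real instance it reaches ratio $(1+\eps)e^{O(nh)}$ in $O(\Lambda/(h\eps))$ steps.
\item On some instance with $\Lambda=\poly(n,\log(1/h))$ it stays at ratio $e^{\Omega(nh)}$ for $2^{\Omega(n)}$ steps.
\end{enumerate}
Hence the best step size for accuracy $\eps$ is $\Theta(\eps/n)$, and the worst-case number of steps is $\Theta(n\Lambda/\eps^2)$.
\end{theorem}

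See Theorems \ref{thm:upper} and \ref{thm:lower}, and Corollary \ref{cor:tight} for the parameter range of the last sentence. A uniform start has $\Lambda=\ln n$, so the unmodified Physarum dynamics solves every instance to accuracy $\eps$ in $O(n\log n/\eps^2)$ steps.

\parag{The ideas.}
In electrical language, IRLS multiplies the weight of each edge by the voltage across it. For Theorem \ref{thm:inf1} we build a chain of edges, all needed by the optimum, in which the voltage across one edge is controlled by the weight of the previous one. An edge of weight $K^{-u}$ needs $u$ steps to recover. Meanwhile its successor is multiplied by about $K^{-u},K^{-u+1},\dots$, and sinks to about $K^{-u^2/2}$. Thus each edge squares the delay.

For the upper bound we use a logarithmic potential whose coefficients are adapted to $h$. This removes the need to bound the voltages, which is where $\alpha$ came from. For the matching lower bound we make the dynamics run a small analog circuit. The circuit moves the whole voltage cyclically through the coordinates of a much better solution, for an exponentially long time, and none of these coordinates grows.

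\parag{Scope.}
All statements are in exact arithmetic, and we have not optimized the exponent $c$. We neither use nor contradict the almost-everywhere convergence conjecture. Theorem \ref{thm:inf1} shows that such convergence cannot come with a useful worst-case rate. Part (2) of Theorem \ref{thm:inf2} uses a non-uniform start, or equivalently the all-ones start with a weighted objective $\sum c_i|x_i|$. For uniform starts with unit costs and constant $\eps$, our results only place the threshold between order $1/n$ and $n^{-c}$.

\section{Related Work}

\parag{IRLS.}
Osborne \cite{Osb85} analyzes \eqref{eq:irls} near an optimum. Global rates are known for modified iterations. Beck \cite{Beck15} treats a fixed smoothing of the weights. Daubechies, DeVore, Fornasier and G\"unt\"urk \cite{DDFG10} let the smoothing decrease and prove convergence under the null space property; see \cite{ABH19} for failure examples and a repair. K\"ummerle, Mayrink Verdun and St\"oger \cite{KMS21} prove that an adaptively smoothed IRLS recovers a sparse vector to relative error $\eps$ in $O(n\log(1/\eps))$ steps when the null space constant is below $1/2$. The instance of Theorem \ref{thm:rip} satisfies their hypothesis. On it, removing the smoothing changes the iteration count from linear to doubly exponential.

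For arbitrary matrices, other reweighting rules give $\widetilde O(n^{1/3}\eps^{-8/3})$ steps \cite{CMMP13}, $O(n^2\eps^{-2})$ steps \cite{Bon21}, and $\widetilde O(n^{1/3}\eps^{-2/3}+\eps^{-2})$ steps \cite{EV19}. Our subject is the original iteration, and we do not claim a faster algorithm than \cite{EV19}.

The closest negative result is \cite[Appendix A]{SV16}. There a specially chosen start balances a Wheatstone bridge exactly, and a needed coordinate becomes zero forever. Our chains consist of such bridges, but the dynamics balances them by itself from nearly every start. Delays that accumulate along a sequence of unstable fixed points also appear in the exponential lower bound for nonconvex gradient descent in \cite{DJL17}. We know of no earlier superpolynomial lower bound for IRLS at constant accuracy from a random start.

\parag{Physarum dynamics.}
Convergence of the continuous model to shortest paths is proved in \cite{BMV12}. The discretization is analyzed for shortest paths in \cite{BBD13}, for flows in \cite{SVflow}, and for basis pursuit in \cite{SV16}. Our upper bound follows the plan of these papers, which combines the total weight with a logarithmic barrier. The choice of barrier is new. For the related directed dynamics, the discrete bounds of \cite{BBK19} also depend on subdeterminants. Bonifaci \cite{Bon16} obtains bounds without them for the directed dynamics in continuous time, and raises the question of whether an Euler discretization can be as efficient.

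\section{Preliminaries}

\parag{Notation.}
We write $[n]=\{1,\dots,n\}$. Absolute values, quotients and inequalities of vectors are entrywise. We assume that $b\neq0$ lies in the image of $A$. Redundant rows are allowed, since the dynamics depends only on the affine space $\{x:Ax=b\}$ of \emph{feasible} points.

\parag{Weighted $\ell_2$-minimization.}
For weights $w\ge0$, let $q$ be the feasible minimizer of $\sum_i x_i^2/w_i$, and let $E$ be the minimum value. As usual, $w_i=0$ imposes $x_i=0$. If $w>0$, we call $g=q/w$ the \emph{voltage}. The optimality condition is $g\perp\ker A$. In particular,
\begin{equation}\label{eq:dual}
\langle x,g\rangle=\langle q,g\rangle=E\qquad\text{for every feasible }x.
\end{equation}
For an incidence matrix, $q$ is the electrical flow with conductances $w$, and $E$ is its energy.

\parag{The two dynamics.}
Let $q^{(k)},g^{(k)},E(k)$ correspond to $w^{(k)}$. The Physarum dynamics with step $h\in(0,1)$ is
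\begin{equation}\label{eq:phys}
y^{(k+1)}=(1-h)y^{(k)}+hq^{(k)},\qquad w^{(k+1)}=(1-h)w^{(k)}+h|q^{(k)}|.
\end{equation}
A start is \emph{admissible} if $w^{(0)}>0$, $Ay^{(0)}=b$ and $|y^{(0)}|\le w^{(0)}$. IRLS is the case $h=1$ with $w^{(0)}=|y^{(0)}|$, where $y^{(0)}$ need not be feasible.

\begin{fact}[\cite{SV16}]\label{fact:basic}
From an admissible start, every $y^{(k)}$ is feasible, $|y^{(k)}|\le w^{(k)}$, and
\[
\norm{q^{(k)}}_1^2\le E(k)\norm{w^{(k)}}_1,\qquad E(k)\le\norm{w^{(k)}}_1,\qquad \norm{w^{(k+1)}}_1\le\norm{w^{(k)}}_1 .
\]
The same holds for IRLS when $k\ge1$.
\end{fact}

\begin{proof}
The first two claims follow by induction. The first displayed inequality is Cauchy--Schwarz, and the second follows by comparing $q^{(k)}$ with $y^{(k)}$. Together they give $\norm{q^{(k)}}_1\le\norm{w^{(k)}}_1$, hence the third.
\end{proof}

\parag{Typical starting points.}
Call $y\in\R^n$ \emph{typical} if it has no zero entry and
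\[
\norm{y}_\infty\sum_{i=1}^n |y_i|^{-1}\le n^{3/2}.
\]
Every point of $[1,\sqrt n]^n$ is typical. A standard Gaussian vector is typical with probability $1-o(1)$. Indeed, with such probability $\norm y_\infty\le\ln n$, and the law of large numbers gives $\sum|y_i|^{-1}\le(\sum|y_i|^{-4/5})^{5/4}=O(n^{5/4})$.

\section{IRLS Takes Doubly Exponential Time}

We say that $A$ has the restricted isometry property $\mathrm{RIP}(s,\delta)$ if $\big|\norm{Au}_2-\norm u_2\big|\le\delta\norm u_2$ for all $u$ with at most $s$ nonzero entries. The next two theorems imply Theorem \ref{thm:inf1}.

\begin{theorem}\label{thm:rip}
For every large $N$ there is a matrix $A$ with $n=N^{O(1)}$ columns, at most $n^{9/10}$ rows and rational entries of $O(\log n)$ bits, and an $N$-sparse integer vector $x^\star$, with the following properties. The matrix satisfies $\mathrm{RIP}(2N,1/N)$, and $x^\star$ is the unique optimum for $b=Ax^\star$. From every typical start, IRLS satisfies
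\[
\norm{y^{(k)}}_1\ge N\norm{x^\star}_1\qquad\text{for }1\le k\le 2^{2^{N-1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:graph}
For every large integer $\kappa$ there is an unweighted planar graph with $n=\kappa^{O(1)}$ edges, two vertices $s,t$, and a positive integer $F\le n$, with the following properties. Let \eqref{eq:bp} be the problem of sending $F$ units of flow from $s$ to $t$. Then $\norm{y^{(k)}}_1\ge\frac\kappa4\,\opt$ holds
\begin{enumerate}
\item[(a)] for IRLS from every typical start, for $1\le k\le 2^{2^\kappa}$;
\item[(b)] for the Physarum dynamics with any $h\in(0,1)$ and any admissible start with $w^{(0)}=(1,\dots,1)$, for $0\le k\le e^{h\kappa}$. Such starts exist.
\end{enumerate}
\end{theorem}

In (b) the start satisfies the hypotheses of \cite[Theorem 5.1]{SV16}. The iteration bound of that theorem, if it were valid for constant $h$, would be $O(\log n)$ at constant accuracy.

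\subsection{A delay lemma}
Both proofs rest on the following statement about sequences.

\begin{lemma}\label{lem:delay}
Let $K\ge2$ and $k_1\ge0$. Let $\mu_1(k)\ge\dots\ge\mu_N(k)\ge0$ be defined for integers $k\ge k_1$, with $\mu_1(k_1)\le K^{-4}$. Suppose that $\mu_j(k)\le1/K$ implies $\mu_j(k+1)\le K\mu_j(k)$.
\begin{enumerate}
\item[(a)] If, for $j<N$, it also implies $\mu_{j+1}(k+1)\le K\mu_j(k)\mu_{j+1}(k)$, then $\mu_N(k)\le1/K$ for $k_1\le k\le2^{2^{N-1}}$.
\item[(b)] If, for $j<N$, it also implies $\mu_{j+1}(k+1)\le K^{-\tau}\mu_{j+1}(k)$, where $\tau>0$, then $\mu_N(k)\le1/K$ for $k_1\le k\le(1+\tau/2)^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct times $k_j$ and numbers $u_j\ge4$ with $\mu_j(k_j)\le K^{-u_j}$, beginning with $u_1=4$. Put $k_{j+1}=k_j+\lfloor u_j\rfloor$. By induction on $r$,
\[
\mu_N(k_j+r)\le\mu_j(k_j+r)\le K^{r-u_j}\le 1/K\qquad(0\le r<\lfloor u_j\rfloor).
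\]
Let $j<N$, and note that $\mu_{j+1}(k_j)\le K^{-u_j}$. In case (a), with $u_j$ an integer,
\[
\mu_{j+1}(k_{j+1})\le K^{-u_j}\prod_{r=0}^{u_j-1}K^{1+r-u_j}=K^{-u_j(u_j+1)/2}.
\]
Take $u_{j+1}=u_j(u_j+1)/2$. Then $u_{j+1}/2\ge(u_j/2)^2$, so $u_N/2\ge2^{2^{N-1}}$. In case (b) we may take $u_{j+1}=(1+\tau/2)u_j$, because $\lfloor u_j\rfloor\ge u_j/2$. In both cases $\mu_N(k)\le1/K$ from time $k_1$ to time $k_{N+1}-1\ge u_N-2\ge u_N/2$.
\end{proof}

\subsection{Sparse recovery}

\begin{proof}[Proof of Theorem \ref{thm:rip}]
\emph{The instance.} Put $D=2N^3$, $V=2ND$, $K=16DV$ and $P=K^{80}$. The variables are $x\in\R^N$, an array $v\in\R^{N\times P}$, and $z\in\R^{K^{100}}$. Thus $K^{100}\le n\le2K^{100}$. Define
\[
A(x,v,z)=(x+Cv,\ \Pi v,\ Bz),\qquad (Cv)_j=\frac1D\sum_{i\ge j}\sum_{p=1}^Pv_{ip}.
\]
Here $\Pi$ subtracts from each row of $v$ its mean. The matrix $B$ has $P$ rows and entries $\pm P^{-1/2}$, and satisfies $\mathrm{RIP}(2N,1/N)$. It exists because a normalized random sign matrix with $n'$ columns satisfies $\mathrm{RIP}(s,\delta)$ with positive probability once it has $C_0\delta^{-2}s\ln(n'/\delta)$ rows, for an absolute constant $C_0$ \cite{BDDW08}. The only role of $B$ is to make $A$ wide: the number of rows is $N+NP+P\le n^{9/10}$.

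If $v$ is $2N$-sparse, Cauchy--Schwarz gives
\[
\norm{Cv}_2\le\frac{\sqrt2N}{D}\norm v_2,\qquad \norm{v-\Pi v}_2\le\sqrt{2N/P}\,\norm v_2 .
\]
The two coefficients sum to at most $1/N$, so $A$ satisfies $\mathrm{RIP}(2N,1/N)$. Let $x^\star$ be the point with $x_j=N-j+1$, $v=0$ and $z=0$. Under $\mathrm{RIP}(2N,\delta)$ with $2\delta+\delta^2<\sqrt2-1$, every $N$-sparse vector is the unique $\ell_1$-minimizer for its measurements \cite{Can08}. So $x^\star$ is the unique optimum, and $\opt\le N^2$.

A point is feasible exactly when $Bz=0$ and
\begin{equation}\label{eq:fan}
v_{jp}=\frac DP\,r_j\quad\text{for all }j,p,\qquad\text{where } r_j=1-x_j+x_{j+1},\quad x_{N+1}=0.
\end{equation}
The least squares problem separates, so $z=0$ in every iterate after the start. Let $\mu_j(k)=\max_{i\ge j}|x_i^{(k)}|$.

\emph{The first step.} Compare $y^{(1)}$ with the feasible point having $x=0$ and $z=0$. Since the start is typical,
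\[
(x_j^{(1)})^2\le\norm{y^{(0)}}_\infty E(0)\le\frac{D^2n^{3/2}}{P^2}\le 3D^2K^{-10}\le K^{-8}.
\]
Hence $\mu_1(1)\le K^{-4}$, all $r_j^{(1)}$ are positive, and $\norm{y^{(1)}}_1\le V$.

\emph{Later steps.} Let $(x,r)$ describe an iterate with $k\ge1$ and $r>0$. The next iterate $(x^+,r^+)$ minimizes
\[
\sum_j\frac{(x_j^+)^2}{|x_j|}+D\sum_j\frac{(r_j^+)^2}{r_j}\qquad\text{subject to}\quad x_j^++r_j^+=1+x_{j+1}^+ .
\]
This is an electrical flow on nodes $0,1,\dots,N$. Node $0$ is grounded and one unit of current enters at every other node. Node $j$ is joined to node $j-1$ with conductance $|x_j|$, and to the ground with conductance $r_j/D$. The potentials satisfy
\[
\varphi_0=0,\qquad \varphi_j=Dr_j^+/r_j,\qquad x_j^+=|x_j|(\varphi_j-\varphi_{j-1}).
\]
A node with positive net outflow cannot have the smallest potential. So $\varphi_j>0$ for $j\ge1$, and $r^+>0$. By Fact \ref{fact:basic}, $\sum_j\varphi_j=E(k)\le V$. Therefore $|x_j^+|\le V|x_j|$ for all $j$, which gives $\mu_j^+\le K\mu_j$.

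Suppose now that $\mu_j\le1/K$. For $i\ge j$ we have $|r_i-1|\le2\mu_j\le\frac12$ and $|r_i^+-1|\le2V\mu_j$. Hence
\[
|\varphi_i-D|=D|r_i^+-r_i|/r_i\le8DV\mu_j .
\]
For $i>j$ this gives $|x_i^+|\le K\mu_j|x_i|$, so $\mu_{j+1}^+\le K\mu_j\mu_{j+1}$.

By Lemma \ref{lem:delay}(a), $|x_N^{(k)}|\le1/K$ for $1\le k\le2^{2^{N-1}}$. For these $k$ we have $r_N^{(k)}\ge\frac12$, and \eqref{eq:fan} gives $\norm{y^{(k)}}_1\ge D/2=N^3\ge N\cdot\opt$.
\end{proof}

\subsection{Shortest paths}
Put
\[
N=\kappa^6,\qquad \ell=\kappa^2N,\qquad K=16\ell^2,\qquad P=K^{12},\qquad F=NP.
\]
Let $L_i=\kappa N$ for $i<N$, and $L_N=N$. Start with a path $s=v_0,v_1,\dots,v_N$ and a further vertex $t$. Call the edge $v_{i-1}v_i$ \emph{bridge $i$}. For each $i\in[N]$ add two \emph{bundles} of paths with new interior vertices: $P$ paths of length $(\kappa-1)L_i$ from $s$ to $v_i$, and $P$ paths of length $L_i$ from $v_i$ to $t$. Drawing $v_1,\dots,v_N$ on a line, with $s$ above and $t$ below, shows that the graph is planar. It has $n\le2F\ell$ edges.

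Every $s$--$t$ path has length at least $N$, and a path through all the bridges has length $2N$. Thus $NF\le\opt\le2NF$. A path avoiding bridge $N$ either ends in a bundle with $i<N$ or uses both bundles at $v_N$, so it has length at least $\kappa N$. Decomposing a feasible flow $y$ into paths and cycles, we obtain
\begin{equation}\label{eq:gap}
\norm y_1\ge\tfrac12F\kappa N\ge\tfrac\kappa4\,\opt\qquad\text{if $y$ carries at most $F/2$ on bridge $N$.}
\end{equation}

Consider weights that are positive and constant along each bundle path. Let $\beta_i\ge0$ be the weight of bridge $i$, with $\beta_{N+1}=0$. Let $p_i$ and $\tilde p_i$ be the sums of the $P$ path weights in the bundles from $s$ to $v_i$ and from $v_i$ to $t$. Call such weights \emph{regular} if
\[
|p_i-\tilde p_i|\le\beta_i+\beta_{i+1}\quad\text{and}\quad p_i\le F\qquad(i\in[N]).
\]

Whenever all bundle edges have positive weight, $|q|$ is regular. To see this, let the potentials be $V$ at $s$, zero at $t$, and $\varphi_i$ at $v_i$. The maximum principle gives $0<\varphi_i<V$, so all bundle paths carry positive current. The two inequalities then follow from flow conservation at $v_i$ and at $s$. Regular weights form a convex set, so \eqref{eq:phys} preserves regularity for every $h\in(0,1]$. For regular weights define
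\[
\mu_j=\frac{\max_{i\ge j}\beta_i}{\min_{i\ge j}\min(p_i,\tilde p_i)} .
\]
This is non-increasing in $j$. A superscript $+$ denotes the value after one step.

\begin{lemma}\label{lem:step}
Suppose the weights are regular and $\mu_j\le1/K$. Then $\mu_j^+\le K\mu_j$ and, if $j<N$,
\begin{equation}\label{eq:step}
\mu_{j+1}^+\le\frac{1-h+4hV\ell\mu_j}{1-h+hV/(2\ell)}\,\mu_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\ge j$ and write $\varphi_i=V/\kappa+\psi_i$. Let $o_i$ be the net current leaving $v_i$ through bridges. Conservation at $v_i$ reads
\[
(p_i-\tilde p_i)\frac{V}{\kappa L_i}-\psi_i\Big(\frac{p_i}{(\kappa-1)L_i}+\frac{\tilde p_i}{L_i}\Big)=o_i .
\]
Both the first term and $o_i$ are at most $V(\beta_i+\beta_{i+1})$ in absolute value. Since $\kappa L_i\le\ell$, we get $|\psi_i|\le2V\ell\mu_j$.

It follows that each edge in a bundle with index $i\ge j$ has voltage at least $V/\ell-|\psi_i|\ge V/(2\ell)$. Each bridge $i>j$ has absolute voltage $|\psi_i-\psi_{i-1}|\le4V\ell\mu_j$. A step multiplies the weight of an edge with voltage $g_e$ by $1-h+h|g_e|$, which proves \eqref{eq:step}. Every bridge has absolute voltage at most $V$, so in the same way $\mu_j^+\le2\ell\mu_j\le K\mu_j$.
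\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
If $w^{(k)}$ is regular and $\mu_N(k)\le1/K$, then $y^{(k)}$ carries at most $\beta_N\le p_N/K\le F/2$ on bridge $N$, and \eqref{eq:gap} applies. It remains to check the hypotheses of Lemma \ref{lem:delay}.

(a) For the initial weights, let $\beta$ be the largest bridge weight and $\sigma$ the smallest effective conductance of a bundle. The inequality between arithmetic and harmonic means gives $\sigma\ge P^2/\sum_e|y^{(0)}_e|^{-1}$. Since the start is typical,
\[
4\beta/\sigma\le4n^{3/2}/P^2\le4(2N\ell)^{3/2}K^{-6}\le K^{-4}.
\]
At each $v_i$, one of the two bundles has potential difference at least $V/2$, so it carries current at least $\sigma V/2$. By conservation the other carries at least $\sigma V/2-2\beta V\ge\sigma V/4$. Each bridge carries at most $\beta V$. Thus $w^{(1)}$ is regular and $\mu_1(1)\le K^{-4}$. For $h=1$, \eqref{eq:step} gives $\mu_{j+1}^+\le K\mu_j\mu_{j+1}$. Lemma \ref{lem:delay}(a) applies with $k_1=1$, and $N-1\ge\kappa$.

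(b) Sending one unit along every bundle path gives an admissible start. The all-ones weights are regular, and $\mu_1(0)=1/P\le K^{-4}$. By Fact \ref{fact:basic}, at every step
\[
FV=E(k)\ge\opt^2/n\ge N^2F/(2\ell).
\]
Hence $\theta=V/(4\ell)$ is at least $\theta_0=1/(8\kappa^4)$. When $\mu_j\le1/K$, the factor in \eqref{eq:step} is at most
\[
\frac{1-h+h\theta}{1-h+2h\theta}\le\frac{1-h+h\theta_0}{1-h+2h\theta_0}\le1-h\theta_0 .
\]
So Lemma \ref{lem:delay}(b) applies with $k_1=0$ and $\tau=h\theta_0/\ln K$. For large $\kappa$ we have $(1+\tau/2)^{N-1}\ge e^{\tau(N-1)/4}\ge e^{h\kappa}$.
\end{proof}

\section{Convergence of Physarum Dynamics without Subdeterminants}

For an admissible start define
\begin{equation}\label{eq:Lambda}
\Lambda=\ln\frac{\norm{w^{(0)}}_1}{\min\{\opt,\ \min_iw_i^{(0)}\}} .
\end{equation}

\begin{theorem}\label{thm:upper}
For every real instance, every admissible start, every $h\in(0,1)$ and every $\eps\in(0,1]$,
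\[
\norm{y^{(k)}}_1\le\norm{w^{(k)}}_1\le(1+\eps)(1-h)^{-2n}\,\opt\qquad\text{for all }k>\frac{6\Lambda}{h\eps}.
\]
In particular, $h=\eps/(16n)$ gives $\norm{y^{(k)}}_1\le(1+\eps)\opt$ for all $k>384\,n\Lambda/\eps^2$.
\end{theorem}

One can always start with $\Lambda=\ln n$. Let $y^{(0)}$ be the least squares solution and set every $w_i^{(0)}$ equal to $\norm{y^{(0)}}_\infty$. This value is at most $\norm{y^{(0)}}_2\le\opt$.

\parag{The potential.}
Scale $b$ and the start so that $\opt=1$, and fix an optimum $x^\star$. Put
\[
\eta=-\ln(1-h),\qquad\gamma=(1+\eps)e^{2n\eta},\qquad H=\eta\gamma .
\]
Note that $h\le\eta\le h/(1-h)$. The barrier in \cite{SV16} is $\sum_i|x_i^\star|\ln w_i$. We use instead
\[
\barr(k)=\sum_{i=1}^n\pi_i\ln w_i^{(k)},\qquad \pi_i=\frac1{\ln(1+H/|x_i^\star|)},
\]
with $\pi_i=0$ when $x_i^\star=0$. This gives extra weight to the small coordinates of $x^\star$. The first lemma shows that the extra weight costs little. The second shows that it compensates for arbitrarily large voltages.

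\begin{lemma}\label{lem:mass}
We have $\eta\sum_i\pi_i\le1/(1+\eps)$.
\end{lemma}

\begin{proof}
The function
\[
x\mapsto\frac1{\ln(1+H/x)}=\frac1H\int_0^1x^{1-t}(x+H)^t\,dt,
\]
extended by zero at $0$, is concave on $[0,\infty)$, since weighted geometric means are concave. As $\sum_i|x_i^\star|=1$, Jensen's inequality gives $\sum_i\pi_i\le n/\ln(1+nH)$. Put $u=n\eta$. From $e^a-1\le ae^a$ we get
\[
1+nH=1+(1+\eps)ue^{2u}\ge e^{(1+\eps)u},
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:gain}
For every $k$, $\ \barr(k+1)-\barr(k)\ge\min\{1,E(k)/\gamma\}-1/(1+\eps)$.
\end{lemma}

\begin{proof}
Write $g=g^{(k)}$ and $\theta_i=|x_i^\star||g_i|/\gamma$. By \eqref{eq:dual}, $\sum_i\theta_i\ge E(k)/\gamma$. We have
\[
\ln\frac{w_i^{(k+1)}}{w_i^{(k)}}=\ln(1-h+h|g_i|)\ge-\eta+\ln(1+\eta|g_i|).
\]
If $x_i^\star\ne0$, then concavity and monotonicity of the logarithm give
\[
\pi_i\ln(1+\eta|g_i|)=\frac{\ln(1+\theta_iH/|x_i^\star|)}{\ln(1+H/|x_i^\star|)}\ge\min\{1,\theta_i\}.
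\]
Sum over $i$, and use $\sum_i\min\{1,\theta_i\}\ge\min\{1,\sum_i\theta_i\}$ and Lemma \ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $S_j=\norm{w^{(j)}}_1$ and $r_j=\norm{q^{(j)}}_1/S_j\in(0,1]$. Suppose that $S_k>\gamma$. For $j<k$, Fact \ref{fact:basic} gives $E(j)\ge r_j^2S_j\ge r_j^2\gamma$. By Lemma \ref{lem:gain},
\[
\barr(j+1)-\barr(j)\ge r_j^2-\frac1{1+\eps}\ge\frac\eps2-2(1-r_j).
\]
Since $S_{j+1}/S_j=1-h(1-r_j)$, we have $h\sum_{j<k}(1-r_j)\le\ln(S_0/S_k)\le\Lambda$. Since $w_i^{(k)}\le S_0$, Lemma \ref{lem:mass} gives $\barr(k)-\barr(0)\le\Lambda\sum_i\pi_i\le\Lambda/h$. Summing over $j<k$ yields $k\eps/2\le3\Lambda/h$, which proves the first claim.

For the second, apply the first with $\eps/4$ in place of $\eps$. The resulting ratio is at most $(1+\eps/4)e^{4nh}\le e^{\eps/2}\le1+\eps$.
\end{proof}

\section{Optimality of the Step Size}

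We now show that the exponent $nh$ in Theorem \ref{thm:upper} has the right order.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that the following holds for every large $n$ and every $h\in(0,1)$. There are an instance with at most $n$ variables and an admissible start $y^{(0)}=w^{(0)}$, with $\Lambda\le\poly(n,\log(1/h))$, such that
\[
\norm{y^{(k)}}_1\ge e^{cnh}\,\opt\qquad\text{for }0\le k\le2^{cn}.
\]
If $h$ is rational, the instance and the start are rational, and their bit length is polynomial in $n$ and the bit length of $h$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $k_h(n,\Lambda,\eps)$ be the least $k$ such that $\norm{y^{(k)}}_1\le(1+\eps)\opt$ for all instances with at most $n$ variables and all admissible starts for which \eqref{eq:Lambda} is at most $\Lambda$. There are constants $C,c'>0$ such that, for large $n$, $\ n^C\le\Lambda\le2^{c'n}$ and $2^{-c'n}\le\eps\le\frac12$,
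\[
\min_{0<h<1}k_h(n,\Lambda,\eps)=\Theta(n\Lambda/\eps^2).
\]
Moreover, $k_h(n,\Lambda,\eps)\ge2^{\Omega(n)}$ whenever $h\ge C\eps/n$.
\end{corollary}

\subsection{A clock}
Fix a large $N$ and put $T=2^N$. A \emph{signal} is a function on $\{0,\dots,T\}$ that vanishes at $0$. Write $\Delta x(k)=x(k+1)-x(k)$, and define the symmetric bilinear product
\begin{equation}\label{eq:prod}
(x\circ x')(k)=\sum_{t<k}\big(x(t)\Delta x'(t)+x'(t)\Delta x(t)\big),\qquad \norm{x\circ x'}_\infty\le4T\norm x_\infty\norm{x'}_\infty .
\end{equation}
A \emph{circuit} with $d$ gates is a list of real linear forms $U_1,\dots,U_d$, where $U_j$ depends only on the variables $z_0,\dots,z_{j-1}$. It generates signals $Z=(Z_0,\dots,Z_d)$ by
\[
Z_0(k)=k,\qquad Z_j=\tfrac14\,U_j(Z)\circ U_j(Z).
\]
Equivalently, $\Delta Z_j=\frac12U_j(Z)U_j(\Delta Z)$. This is a discrete, feedback-free relative of Shannon's differential analyzer \cite{Sha41}. The next lemma says that a circuit of linear size can count modulo $N$ for exponentially long.

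\begin{lemma}\label{lem:clock}
There are a circuit with $d\le44N$ gates and real linear forms $X_1,\dots,X_N$ such that
\[
\big|1+X_i(\Delta Z(k))-N\cdot\mathbf 1[k\equiv i \bmod N]\big|\le T^{-3}\qquad(i\in[N],\ 0\le k<T).
\]
All coefficients of the forms and all values of $Z$ are at most $2^{O(N^2)}$ in absolute value.
\end{lemma}

\begin{proof}
Call a real or complex signal \emph{available} if it is a linear combination of the signals generated so far. If $x,x'$ are real and available, two gates with inputs $x\pm x'$ make $x\circ x'$ available. For complex signals eight gates suffice.

Taking differences shows that $(Z_0\circ x)(k)=(k-1)x(k)$. So $20N$ gates produce the signals $k(k-1)^{r}$ for $0\le r<10N$. They span the polynomials of degree at most $10N$ that vanish at $0$.

For $|\zeta|=1$, $\zeta\neq1$, let $e_\zeta(k)=\zeta^k-1$. Taking differences again verifies the identity
\begin{equation}\label{eq:mult}
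e_{\zeta\zeta'}=\frac{\zeta\zeta'-1}{\zeta+\zeta'-2}\,\big(e_\zeta\circ e_{\zeta'}+e_\zeta+e_{\zeta'}\big).
\end{equation}
Let $\omega=\exp(2\pi\sqrt{-1}/N)$ and $\zeta_0=\exp(2\pi\sqrt{-1}/(NT^2))$, so that $|\zeta_0-1|\le T^{-2}$. Truncate the expansion
\[
e_{\zeta_0}(k)=\sum_{r\ge1}\binom kr(\zeta_0-1)^r
\]
at $r=10N$. The result is available, and its uniform error is at most $\sum_{r>10N}T^{-r}\le T^{-10N}$.

Now apply \eqref{eq:mult} to approximations. After $2N$ squarings we have an approximation of $e_\omega$. After $N-2$ multiplications by $\omega$ we have approximations $\tilde e_r$ of $e_{\omega^r}$ for all $1\le r<N$. This uses at most $24N$ more gates.

The prefactor in \eqref{eq:mult} has modulus at most $1$ when $\zeta=\zeta'$. When $\zeta=\omega$ its modulus is at most $2/(1-\cos(2\pi/N))\le N^2/4\le T$. If both inputs have error at most $\nu\le1$, then by \eqref{eq:prod} the output has error at most $T(20T+2)\nu\le T^3\nu$. There are at most $3N$ steps, so all errors are at most $T^{-N}$.

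Define $X_i$ as the linear form that expresses the available signal
\[
X_i(Z)=\operatorname{Re}\sum_{r=1}^{N-1}\frac{\omega^{-ir}}{\omega^r-1}\,\tilde e_r .
\]
With $e_{\omega^r}$ in place of $\tilde e_r$, the difference of this signal at $k$ would be $\sum_{r=1}^{N-1}\omega^{r(k-i)}=N\cdot\mathbf 1[k\equiv i]-1$. Since $|\omega^r-1|\ge4/N$, the error is at most $N^2T^{-N}\le T^{-3}$.

Finally, the truncated expansion has coefficients $2^{O(N^2)}$ in the polynomial signals, and each use of \eqref{eq:mult} multiplies a bound on the coefficients by $O(T)$. Every gate input is bounded by $2T^{10N}$, so \eqref{eq:prod} bounds the gate outputs.
\end{proof}

\subsection{The instance}
Define $\gamma$ by
\begin{equation}\label{eq:gamma}
1-h+hN\gamma=(1+h)^{N-1},\qquad\text{that is,}\qquad N\gamma=1+\sum_{j=0}^{N-2}(1+h)^j .
\end{equation}
Then $\gamma\le T$, and the AM--GM inequality gives $\gamma\ge(1+h)^{N/4}$.

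Let $\delta>0$ be a small parameter. We write $O^*(a)$ for a quantity of absolute value at most $2^{\poly(N,\log(1/h))}a$, where the polynomial depends neither on $\delta$ nor on the time $k$. Products of $O(N)$ uniformly bounded $O^*(1)$ factors are again $O^*(1)$. We take $\delta=2^{-\poly(N,\log(1/h))}$ to be a power of two small enough for the estimates below. Put
\[
\eta_j=\delta^{3j+1},\qquad\sigma=\eta_{d+2},\qquad\delta'=\delta+2\delta^2/h,\qquad\lambda=\gamma h/(2\delta).
\]

The feasible affine space is parametrized by $z\in\R^{d+1}$ and $s\in\R^N$. A bar denotes the average over $i\in[N]$. The coordinates are as follows, where each $\pm$ stands for two coordinates.
\[
\begin{array}{ll}
\text{main:}&1-\gamma\sum_is_i,\\[2pt]
\text{target }i\in[N]:&s_i,\\[2pt]
\text{counter:}&\eta_0(1+\delta z_0),\quad\eta_0(1-\delta'z_0),\\[2pt]
\text{gate }j\in[d]:&\eta_j\big(1\pm\delta U_j(z)+\delta^2z_j\big),\quad2\eta_j(1-\delta^2z_j),\\[2pt]
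\text{output }i\in[N]:&\eta_{d+1}\pm\big(\eta_{d+1}\delta X_i(z)-\lambda(s_i-\bar s)\big).
\end{array}
\]
In this table the coefficients of $U_j$ and $X_i$ are rounded to multiples of $\delta$. The error terms below absorb the rounding. There are $3+3N+3d\le136N$ coordinates. The parametrization is injective, and eliminating $(z,s)$ gives a system $Ax=b$. For rational $h$ it has polynomial bit length.

We start at $y^{(0)}=w^{(0)}>0$ given by $z=0$ and $s_i=\sigma$. Each output pair has sum $2\eta_{d+1}$, so $\opt\ge\sigma$, and $\Lambda\le\ln(2/\sigma)$. The point with $z=0$ and $s_i=1/(\gamma N)$ shows that
\begin{equation}\label{eq:optbound}
\opt\le1/\gamma+O^*(\delta).
\end{equation}

\subsection{Analysis of the trajectory}
Let $(z(k),s(k))$ be the parameters of $y^{(k)}$, and let $\hat w_i(k)$ be the weight of target $i$. By Fact \ref{fact:basic}, $|s_i(k)|\le\hat w_i(k)$.

\begin{lemma}\label{lem:sim}
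For $0\le k\le T$:
\begin{enumerate}
\item[(i)] $w^{(k)}=y^{(k)}$ on all coordinates other than the targets;
\item[(ii)] $|z_j(k)-Z_j(k)|\le1$ for all $j$;
\item[(iii)] $\hat w_i(k)\le8T\sigma$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims hold at time $0$. Assume them up to time $k<T$, and write $z=z(k)$. Then $z=O^*(1)$ and $s_i(k),\hat w_i(k)=O^*(\sigma)$. Write the parameters of $q^{(k)}$ as $z+\xi/h$ and $(\hat w_i(k)f_i)_i$. Thus $\xi=\Delta z(k)$, and $f_i$ is the voltage of target $i$. By (i), every other coordinate has voltage $1+(q-y)/y$, which is an affine function of the unknowns $(\xi,f)$.

\emph{Step 1: the optimality equations.} Let $\err$ denote any affine function of $(\xi,f)$ whose coefficients and constant term are $O^*(\delta)$. The main coordinate has voltage $g_{\rm main}=1+\err$. The two counter voltages $g',g''$ satisfy
\begin{equation}\label{eq:counter}
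\delta g'-\delta'g''=\delta-\delta'+\frac{\xi_0}h\Big(\frac{\delta^2}{1+\delta z_0}+\frac{\delta'^2}{1-\delta'z_0}\Big)=\frac{2\delta^2}h(\xi_0-1+\err).
\end{equation}
The three voltages of gate $j$ are
\[
g_\pm=1+\frac{\pm\delta U_j(\xi)+\delta^2\xi_j}{h(1\pm\delta U_j(z)+\delta^2z_j)},\qquad g_\circ=1-\frac{\delta^2\xi_j}{h(1-\delta^2z_j)}.
\]
The terms of order $\delta$ cancel in $g_++g_-$, and we obtain
\begin{align}
g_+-g_-&=\frac{2\delta}h\big(U_j(\xi)+\err\big),\label{eq:odd}\\
g_++g_--2g_\circ&=\frac{4\delta^2}h\Big(\xi_j-\frac12U_j(z)U_j(\xi)+\err\Big).\label{eq:even}
\end{align}
Since $\lambda\sigma/\eta_{d+1}=O^*(\delta^2)$, the difference of the two voltages of output $i$ is
\begin{equation}\label{eq:out}
D_i=\frac{2\delta}h\big(X_i(\xi)+\err\big).
\end{equation}

The condition $g\perp\ker A$ says that $g$ is orthogonal to the derivative of the parametrization with respect to each parameter. Consider $z_j$ with $j\ge1$. Gate $j$ contributes $\eta_j\delta^2$ times \eqref{eq:even}. The only other contributions come from later gates and from outputs. By \eqref{eq:odd} and \eqref{eq:out}, their coefficients are $O^*(\eta_{j+1}\delta^2)=O^*(\eta_j\delta^5)$. After division by $4\eta_j\delta^4/h$ they are of type $\err$. The same argument applies to $z_0$, using \eqref{eq:counter}. The equation for $s_i$ is $f_i=\gamma g_{\rm main}+\lambda(D_i-\bar D)$. Altogether,
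\begin{equation}\label{eq:system}
\xi_0=1+\err,\qquad\xi_j=\tfrac12U_j(z)U_j(\xi)+\err,\qquad f_i=\gamma\big(1+X_i(\xi)-\bar X(\xi)\big)+\err .
\end{equation}

Without the terms $\err$, this is a triangular linear system in $\xi_0,\dots,\xi_d,f_1,\dots,f_N$ with unit diagonal. It has dimension $O(N)$ and entries $O^*(1)$, so its inverse has entries $O^*(1)$. For small $\delta$ the perturbed system \eqref{eq:system} therefore has solution $(\xi,f)=O^*(1)$. Consequently each $\err$ takes a value $O^*(\delta)$. All voltages outside the targets are then $1+O^*(\delta)>0$. So $q^{(k)}$ is positive on those coordinates, which gives (i) at time $k+1$.

\emph{Step 2: the circuit is simulated.} Step 1 applies at all times up to $k$, with the same bounds. Summing \eqref{eq:system} over time gives, on $\{0,\dots,k+1\}$,
\[
z_0=Z_0+O^*(\delta),\qquad z_j=\tfrac14U_j(z)\circ U_j(z)+O^*(\delta).
\]
Both $z$ and $Z$ are $O^*(1)$ on this interval. By bilinearity and \eqref{eq:prod}, the sup norms on it satisfy
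\[
\norm{z_j-Z_j}_\infty\le O^*(1)\max_{l<j}\norm{z_l-Z_l}_\infty+O^*(\delta).
\]
Since $d=O(N)$, we get $\norm{z_j-Z_j}_\infty=O^*(\delta)$ for all $j$. This gives (ii) at time $k+1$.

\emph{Step 3: the targets do not grow.} By Step 2, $\xi=\Delta Z(t)+O^*(\delta)$ at each time $t\le k$. Averaging Lemma \ref{lem:clock} over $i$ gives $|\bar X(\Delta Z(t))|\le T^{-3}$. So \eqref{eq:system} and Lemma \ref{lem:clock} yield
\[
\big|f_i(t)-N\gamma\cdot\mathbf 1[t\equiv i\bmod N]\big|\le2\gamma T^{-3}+O^*(\delta)\le1/T .
\]
Using \eqref{eq:gamma} and $1-h\le(1+h)^{-1}$, we obtain
\[
\frac{\hat w_i(t+1)}{\hat w_i(t)}=1-h+h|f_i(t)|\le\Big(1+\frac2T\Big)\cdot
\begin{cases}(1+h)^{N-1}&\text{if }t\equiv i \bmod N,\\ (1+h)^{-1}&\text{otherwise.}\end{cases}
\]
The powers of $1+h$ cancel over each period of $N$ steps. Hence $\hat w_i(k+1)\le e^2(1+h)^{N-1}\sigma\le8T\sigma$, which is (iii).

All implied bounds were derived from (i)--(iii) and $k<T$ alone. They do not grow during the induction, so one choice of $\delta$ works for all $k$.
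\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $N=\lfloor n/136\rfloor$. By Lemma \ref{lem:sim}(iii), the main coordinate of $y^{(k)}$ is $1-O^*(\delta)$ for all $k\le2^N$. By \eqref{eq:optbound},
\[
\frac{\norm{y^{(k)}}_1}{\opt}\ge\gamma\big(1-O^*(\delta)\big)\ge\frac{\gamma}{1+h}\ge(1+h)^{N/8}\ge e^{hN/16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
The upper bound is Theorem \ref{thm:upper}. For the lower bound let $c$ be as in Theorem \ref{thm:lower}, let $c'=c/4$, and let $C\ge1/c$ be large.

Suppose $h\ge\eps/(cn)$. Then $\log(1/h)=O(n)$, so the start in Theorem \ref{thm:lower} has parameter at most $n^C\le\Lambda$. Since $e^{cnh}>1+\eps$, we get $k_h>2^{cn}\ge n\Lambda/\eps^2$.

Suppose $h<\eps/(cn)$. Put $a=1+4\eps\le3$ and take the single constraint $x_1+ax_2=1$, so that $\opt=1/a$. Start from the feasible point $y^{(0)}=w^{(0)}$ with second coordinate $e^{-\Lambda}$. Its parameter \eqref{eq:Lambda} is at most $\Lambda$. Every $q^{(k)}$ is positive, so $y^{(k)}=w^{(k)}$ for all $k$, and
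\[
q_2=\frac{aw_2}{w_1+a^2w_2}\le aw_2 .
\]
Thus $w_2$ grows by a factor of at most $1+4\eps h$ per step. The approximation ratio equals $1+4\eps(1-aw_2)$, which exceeds $1+\eps$ while $w_2<1/4$. Hence $k_h\ge(\Lambda-\ln4)/(4\eps h)=\Omega(n\Lambda/\eps^2)$.
\end{proof}

\end{document}
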